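# Finite-dimensional irreducible representations of the orthogonal twisted $q$-Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-dimensional irreducible representations of the twisted $q$-Yangian $Y_q^{\rm tw}(\mathfrak o_N)$, for every $N\ge3$ and every $q$ that is not a root of unity. They fall into six families, indexed by the pairs of distinct 2-torsion points of $\mathbb C^\times/q^{2\mathbb Z}$. Each family is parametrized by Drinfeld polynomials and explicit discrete data. The proof extends to higher rank the augmentation method of Ito and Terwilliger.

## 1. Introduction

Throughout, $q\in\mathbb C^\times$ is not a root of unity, $q^{1/2}$ is fixed, $\mathrm i=\sqrt{-1}$, and all modules are finite-dimensional. We write $N=2n$ or $N=2n+1$.

### The problem and previous results

The algebra $Y=Y_q^{\rm tw}(\mathfrak o_N)$ was introduced by Molev, Ragoucy and Sorba [MRS]. For generic $q$ it is, up to its centre, the affine quantum symmetric pair coideal subalgebra of type AI [Ko, Lu]. That algebra is also called the split affine $\imath$quantum group, or generalized $q$-Onsager algebra, of type A.

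The best previous results on its irreducible modules are the following.

- Ito and Terwilliger [IT] classified them in rank one, for the $q$-Onsager algebra ($N=2$).
- Gow and Molev [GM] treated the symplectic twisted $q$-Yangians and left the orthogonal case open. Molev [Mo] had treated the rational twisted Yangians.
- Iorgov and Klimyk [IK] classified the simple modules of the finite-type algebra $U'_q(\mathfrak{so}_N)$; see also [We]. These give the evaluation modules of $Y$.
- Schlösser [Sc] classified the one-dimensional modules of affine quantum symmetric pairs.
- Przeździecki and Li [Pr, LP] developed boundary $q$-characters.

The classification for type AI is stated as open in [Lu]. As explained in [Pr], the obstacle is that $Y$ has no triangular decomposition, and hence no evident highest weight theory. To my knowledge, no case $N\ge3$ was known. We solve all of them.

### The result

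For a rational function $P$ with $P(0)=1$, put $\langle P\rangle=P(q^2u)/P(u)$. This ratio determines $P$. For an unordered pair $\gamma=\{\gamma_1,\gamma_2\}$ in $\mathbb C^\times$, put
$$\nu_\gamma(u)=\frac{(1-u/\gamma_1)(1-u/\gamma_2)}{1-q^{-2}u^2},\qquad \gamma^\sharp=\{q^2/\gamma_1,\ q^2/\gamma_2\}.$$

Let $\Gamma$ be the set of pairs with $\gamma_k=\pm q^{r_k}$, $r_k\in\mathbb Z$, and $\gamma_1/\gamma_2\notin q^{2\mathbb Z}$. Let $\Gamma_0\subset\Gamma$ consist of the six two-element subsets of $\{1,-1,q,-q\}$. For $\gamma\in\Gamma$, define $\gamma^+$ by replacing each $r_k$ with $\min(r_k,2-r_k)$.

Given polynomials $\mathbf P=(P_1,\dots,P_n)$ with constant term 1, let $\mu(\gamma,\mathbf P)$ be the tuple
$$\mu_j=\nu_{\gamma^+}\langle P_j\cdots P_n\rangle\quad(1\le j<n),\qquad \mu_n=\nu_\gamma\langle P_n\rangle,$$
together with $\mu_0=1$ if $N$ is odd.

A *twist* of a $Y$-module multiplies the generating matrix by a scalar series in $1+u\mathbb C[[u]]$.

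**Theorem.** *Let $N\ge3$. Up to isomorphism and twist, the simple $Y$-modules correspond bijectively to the following data.*

1. *For $N$ odd: a pair $\gamma\in\Gamma_0$ and an arbitrary $\mathbf P$.*
2. *For $N$ even: a pair $\gamma\in\Gamma$ and a tuple $\mathbf P$ such that $P_n$ has no root in $\gamma\cup\gamma^\sharp$. Each root $a$ of $P_n$ is taken up to $a\leftrightarrow q^2/a$.*
3. *In both cases, if $\gamma_1\gamma_2\in q^{\mathbb Z}$, we also require $r_1+r_2\le1$ and add an arbitrary sign vector $\varepsilon\in\{\pm1\}^{N-1}$. If $\gamma_1\gamma_2\in-q^{\mathbb Z}$, nothing is added.*

*The corresponding module has highest weight $\mu(\gamma,\mathbf P)$ in the sense of §§4 and 8. Up to a twist and a sign automorphism, it is a subquotient of $M_0\otimes V(a_1)\otimes\cdots\otimes V(a_r)$. Here the $V(a_i)$ are vector representations and $M_0$ is one of the explicit modules of §5.*

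### Method

Ito and Terwilliger adjoin a grading element to the $q$-Onsager algebra. They classify the modules of this augmented algebra by a highest weight that is multiplicative under tensor products, and then return to the original algebra. We follow this plan with $n$ grading elements.

As in [IK, We], our gradings come from the commuting generators $B_1,B_3,\dots$. The associated change of basis is a vertex–face transformation in Baxter's sense. We also use the factorizing basis of [MS], Molev's reflection $\sharp$ [Mo], and leading terms of intertwiners in the spirit of [KKKO].

Besides standard properties of the trigonometric $R$-matrix [Ji], we quote two theorems. They are stated below as Facts A and B.

## 2. The algebra

Write $\{x\}=x-x^{-1}$ and $\hbar=\{q\}$. The notation $f\doteq g$ means equality up to a nonzero constant. A function is *symmetric* if $f(u)=f(u^{-1})$.

Let $V=\mathbb C^N$, and define on $V\otimes V$
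$$H(e_i\otimes e_j)=q^{\delta_{ij}}e_j\otimes e_i+\hbar\,\delta_{i<j}\,e_i\otimes e_j,$$
$$R(z)=1+\beta(z)(H-q),\qquad \beta(z)=\frac{1-z}{q-q^{-1}z}.$$
A subscript $k$ means action on copies $k$ and $k+1$ of $V$. We have $R(1)=1$, $R(z)R(z^{-1})=1$, and the Yang–Baxter equation
$$R_1(z)R_2(zw)R_1(w)=R_2(w)R_1(zw)R_2(z).$$
The map $R(a/a')$ is the $U_q(\widehat{\mathfrak{sl}}_N)$-intertwiner $V(a)\otimes V(a')\to V(a')\otimes V(a)$ of vector evaluation modules. The only pole of $R$ is a simple one at $q^2$, with residue proportional to $H-q$.

A $Y$-module is a space $M$ with a power series
$$c(u):M\otimes V\otimes V\to M,\qquad m\otimes e_i\otimes e_j\mapsto s_{ij}(u)m,$$
such that $(s_{ij}(0))$ is upper unitriangular and, after clearing denominators,
$$c(v)c(u)R_2(uv)R_3(u/v)=c(u)c(v)R_2(uv)R_1(u/v).\tag{1}$$
Here $c$ always contracts $M$ with the first two copies of $V$. This is the presentation of [MRS], whose $s_{ij}(u)$ is our $s_{ji}(u^{-1})$.

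The $s_{ij}$ with indices in a subset satisfy the same relations for a smaller $N$. The *sign automorphisms* are $s_{ij}\mapsto d_id_js_{ij}$ with $d_i=\pm1$.

By the Yang–Baxter equation, $M\otimes V(a)$ is a $Y$-module under
$$c^{M\otimes V(a)}(u)=c(u)R_2(au)R_1(a/u),\tag{2}$$
and the maps $R(a/a')$ are homomorphisms between iterated products. Equation (1) says exactly that
$$c(u):M\otimes V(u)\otimes V(u^{-1})\to M$$
is a homomorphism.

Let $W$ be a product of modules $V(a)$ and let $\phi:X\otimes W\to M$ be a homomorphism. Its *left kernel* $\{x:\phi(x\otimes W)=0\}$ is a submodule of $X$, because (2) can be solved for $c(u)\otimes1$.

Put $B_k=q^{1/2}s_{k,k+1}(0)$ and $l=k+1$. Setting $u=0$ in (2) gives
$$\begin{aligned}B_k(m\otimes e_k)&=q^{-1}B_km\otimes e_k+q^{-1/2}\hbar\,m\otimes e_l,\\ B_k(m\otimes e_l)&=qB_km\otimes e_l-q^{1/2}\hbar\,m\otimes e_k,\\ B_k(m\otimes e_j)&=B_km\otimes e_j\qquad(j\ne k,l).\end{aligned}\tag{3}$$
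Hence the fact that $c(u)$ commutes with $B_k$ is equivalent to three groups of relations. First, $[B_k,s_{ij}]=0$ for $i,j\notin\{k,l\}$. Second, for $j\notin\{k,l\}$, the pairs $(X,X')=(s_{kj},s_{lj})$ and $(s_{jk},s_{jl})$ satisfy
$$B_kX-q^{-1}XB_k=q^{-1/2}\hbar X',\qquad B_kX'-qX'B_k=-q^{1/2}\hbar X.\tag{4}$$
Third,
$$\begin{gathered}qB_ks_{kk}-q^{-1}s_{kk}B_k=qs_{ll}B_k-q^{-1}B_ks_{ll}=q^{1/2}\hbar(s_{kl}+q^{-1}s_{lk}),\\ [B_k,s_{kl}]=q[B_k,s_{lk}]=q^{1/2}\hbar(s_{ll}-s_{kk}).\end{gathered}\tag{5}$$
In particular, nonadjacent $B$'s commute, and adjacent ones satisfy
$$B_k^2B_j-(q+q^{-1})B_kB_jB_k+B_jB_k^2=-\hbar^2B_j.\tag{6}$$
These are the relations of $U'_q(\mathfrak{so}_3)$.

**Fact A** (see [IK]). *On a finite-dimensional $U'_q(\mathfrak{so}_3)$-module, both generators are diagonalizable. Write their eigenvalues as $b+b^{-1}$. On each simple constituent, either all eigenvalues of both generators have $b\in\mathrm iq^{\mathbb Z/2}$ (classical type), or all have $b\in\pm q^{1/2+\mathbb Z}$ (nonclassical type).*

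Call $M$ *normalized* if $c$ is rational and
$$c(u^{-1})=c(u)R(u^{-2}).\tag{7}$$
The Yang–Baxter equation shows that (2) preserves this property. Call a polynomial family of maps $C(u)$ *primitive* if $C(u_0)\neq0$ for all $u_0\in\mathbb C$.

**Lemma 1.** *Let $C$ be primitive, with $C(u^{-1})=z(u)C(u)R(u^{-2})$ for a scalar rational function $z$. Then $GC$ satisfies (7) for some*
$$G=(1+u^2)^j\prod_{\theta\in\Theta}(1-\theta u/q)^{-1},\qquad j\in\mathbb Z,\quad\Theta\subseteq\{\pm1\}.$$

*Proof.* We have $z(u)z(u^{-1})=1$ and $z(\pm1)=1$. By primitivity, the zeros and poles of $z$ in $\mathbb C^\times$ lie in $\{\pm q,\pm q^{-1}\}$. At $u=\pm q^{-1}$, the matrix $R(u^{-2})$ has a simple pole and its inverse is regular. So $z$ has order 0 or 1 there.

Take $\Theta=\{\theta:z(\theta/q)=0\}$. Then $z(u)G(u^{-1})/G(u)$ is a monomial equal to 1 at $\pm1$. It is therefore an even power of $u$, and equals 1 for a suitable $j$. ∎

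**Lemma 2.** *Every simple $Y$-module has a normalized twist. It is unique up to twisting by a symmetric rational function.*

*Proof.* A map $X:M\otimes V(u)\otimes V(u^{-1})\to M$ is a homomorphism when (1) holds with $X$ in place of $c(u)$. This linear system has coefficients in $\mathbb C[u]$ and has the solution $c(u)$. So it has a nonzero polynomial solution $X(u)$.

For any such solution, substitute $u=v^{-1}$ and put $X'(v)=X(v^{-1})R(v^2)$. The equation becomes $c(v)X'(v)=X'(v)c(v)$, that is, $s_{kl}x'_{ij}=x'_{kl}s_{ij}$ for all indices. Thus $X'=Zc$ with $Z=s_{11}^{-1}x'_{11}$.

Both $X'$ and $c$ are homomorphisms, and $c$ is onto. So $Z$ is an endomorphism of $M\otimes\mathbb C((v))$, hence a scalar. Therefore $c$ is a scalar multiple of a primitive $C$ with $C(0)=c(0)$. Taking $X=C$ shows that Lemma 1 applies to $C$, which gives the normalized twist. Uniqueness is clear from (7). ∎

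From now on all $Y$-modules are normalized.

## 3. Augmented modules

Divide the indices into *blocks* $\{2j-1,2j\}$ for $1\le j\le n$, and $\{N\}$ if $N$ is odd. The *letters* are
$$1>2>\dots>n>0>-n>\dots>-1,$$
with $0$ present only for odd $N$. The letters $\pm j$ belong to block $j$, and $0$ belongs to the last block. Let $\operatorname{wt}(\pm j)\in\mathbb Z^n$ be $\pm$ the $j$th unit vector, and let $\operatorname{wt}(0)=0$.

Call $b\in(\mathbb C^\times)^n$ *admissible* if $b_j^2\notin q^{2\mathbb Z}$ for all $j$. For such $b$, put
$$v_{\pm j}(b)=e_{2j-1}-q^{-1/2}b_j^{\pm1}e_{2j},\qquad v_0(b)=e_N.$$
Let $M(b)$ be the joint eigenspace on which $B_{2j-1}=b_j+b_j^{-1}$ for all $j$. By (3),
$$M(b)\otimes v_x(b)\subseteq(M\otimes V(a))(bq^{\operatorname{wt}x}).\tag{8}$$

The *words*
$$[x_1x_2\cdots x_r]=v_{x_1}(b)\otimes v_{x_2}(bq^{\operatorname{wt}x_1})\otimes v_{x_3}(bq^{\operatorname{wt}x_1+\operatorname{wt}x_2})\otimes\cdots$$
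form a basis of $V^{\otimes r}$. The initial weight $b$ is always that of the vector standing to the left. Expanding in the $e_i\otimes e_j$ gives:

- $H[xx]=q[xx]$.
- For $x,y$ in different blocks, $H[xy]=[yx]+\hbar[xy]$ if the block of $x$ comes first, and $H[xy]=[yx]$ otherwise.
- For $x=\pm j$, $\ (H-q)[x,-x]=\dfrac{\{qb_j^{\pm1}\}}{\{b_j^{\pm1}\}}\big([-x,x]-[x,-x]\big)$.

Consequently
$$R(z)[xx]=[xx],\qquad R(z)[xy]=\kappa\,\beta(z)[yx]+(\ast)[xy]\quad(x\ne y).\tag{9}$$
Here $(\ast)$ is a scalar whose value we do not need. The constant $\kappa$ is the displayed ratio if $y=-x$, and is 1 otherwise. It is never zero.

**Definition.** An *augmented module* is a $Y$-module with a grading $L=\bigoplus L_b$, where $b$ runs over one coset of $(q^{\mathbb Z})^n$ consisting of admissible weights. We require that $L_b\subseteq L(b)$ and that
$$\sigma_{xy}(u)m:=c(u)(m\otimes[xy])\in L_{bq^{\operatorname{wt}x+\operatorname{wt}y}}\qquad(m\in L_b).$$
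Submodules and homomorphisms of augmented modules are graded.

In effect we have adjoined elements $k_j$ with $B_{2j-1}=k_j+k_j^{-1}$. We use three constructions.

- If $L$ is augmented, so is $L\otimes V(a)$, by (8) and (9).
- For a $Y$-module $M$ and an admissible coset, the external direct sum $\widetilde M=\bigoplus_bM(b)$ is augmented. It carries the operators $\sigma_{xy}$ of $M$, and by (9) the relations hold weight by weight.
- Replacing $b_n$ by $b_n^{-1}$ in the grading of $L$ gives an augmented module $L^\sharp$ on the same $Y$-module. This exchanges the letters $n$ and $-n$.

By (7) and (9), on each $L_b$,
$$\sigma_{yx}(u)\text{ is a linear combination of }\sigma_{xy}(u)\text{ and }\sigma_{xy}(u^{-1}).\tag{10}$$
For $k=2j-1$ and $l=2j$, we have on $L_b$
$$\sigma_{j,-j}=s_{kk}+q^{-2}s_{ll}-q^{-3/2}b_j^{-1}s_{kl}-q^{-1/2}b_js_{lk}.\tag{11}$$
By (7), $c(\infty)=qc(0)H^{-1}$. This matrix is lower unitriangular, with $s_{lk}(\infty)=q^{1/2}B_k$. Hence
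$$\sigma_{j,-j}(0)=\{qb_j\}/(qb_j),\qquad \sigma_{j,-j}(\infty)=-b_j^2\,\sigma_{j,-j}(0).\tag{12}$$

## 4. Highest weights

Fix $p\le n$. The *height* of a letter consists of the first $p$ coordinates of its weight. Heights are ordered lexicographically. The height of a word, or of a product of $\sigma$'s, is the sum over its letters. Unless stated otherwise, $p=n$.

**Lemma 3.** *Let $m\in L_b$ be killed by every $\sigma_{xy}(u)$ of positive height. Consider a product of $\sigma$'s, with independent spectral parameters, applied to $m$.*

1. *If the product has positive height, the result is zero.*
2. *If it has height zero, the result is a linear combination of products of height-zero $\sigma$'s applied to $m$.*
3. *If $N=3$ and it has height $-1$, the result is a linear combination of products as in 2, each followed by one $\sigma$ of height $-1$.*

*Proof.* The vectors in question are $\Phi(m\otimes[\mathbf x])$, where $\Phi=c(u_r)\cdots c(u_1)$. The letters of $\mathbf x$ are attached to the parameters $u_1,u_1^{-1},\dots,u_r,u_r^{-1}$, and so come in $r$ pairs.

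Sort the letters into weakly decreasing order, each carrying its parameter. Apply to the sorted word the product of $R$-matrices that restores the original order of the parameters, and call the result $f(\mathbf x)$. It is independent of all choices, by the Yang–Baxter equation, unitarity and $R[xx]=[xx]$.

Use a shortest permutation, together with (9) and the subword property of the Bruhat order. This shows that $f(\mathbf x)$ is a nonzero multiple of $[\mathbf x]$ plus words strictly closer to the sorted word in that order. So the $f(\mathbf x)$ form a basis. Moreover, each prefix of a word occurring in $f(\mathbf x)$ has height at least that of the corresponding prefix of $\mathbf x$.

By (1), $\Phi(m\otimes f(\mathbf x))$ is unchanged when the pairs are permuted together with their parameters. If some pair has positive height, move it to the front. Every word then begins with a pair of positive height, so the vector is zero. This proves 1.

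In cases 2 and 3, we may now assume that all pairs have height zero, except in case 3 for one pair of height $-1$, which we put last. In every word that occurs, the proper prefixes of even length have height $\ge0$. By 1, only words in which they all have height zero contribute. ∎

**Lemma 4.** *Let $1\le i,j\le n$, and let $x,y$ be letters outside blocks $i$ and $j$. If $m\in L_b$ is killed by $\sigma_{ix}$, $\sigma_{xi}$ and $\sigma_{iy}$, then*
$$\sigma_{xy}(v)\sigma_{i,-j}(u)m=\sigma_{i,-j}(u)\sigma_{xy}(v)m.$$

*Proof.* Apply (1) to $m\otimes[i,x,y,-j]$. By (9), one term survives on each side, with coefficient $\beta(uv)\beta(u/v)$. ∎

Put $\omega_a=\langle1-u/a\rangle\doteq\beta(a/u)^{-1}$. Then
$$\omega_a(u^{-1})\doteq\omega_{q^2/a}(u)^{-1},\qquad \omega_{\gamma_1}\nu_\gamma=\nu_{\{q^{-2}\gamma_1,\gamma_2\}}.\tag{13}$$

**Fact B** (the classification for $U_q(\widehat{\mathfrak{gl}}_n)$; [CP], [GM, §3]). *Let $T(u)=(t_{ij}(u))$ be an $n\times n$ matrix of rational operator-valued functions on a nonzero finite-dimensional space. Assume that*
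$$T_2(v)T_1(u)R(u/v)=R(u/v)T_2(u)T_1(v),\tag{14}$$
*where $T_1=T\otimes1$, $T_2=1\otimes T$, and $R$ is taken for $\mathbb C^n$. Assume also that $T(0)$ is upper triangular, $T(\infty)$ is lower triangular, and $t_{ii}(0)t_{ii}(\infty)$ is a fixed nonzero scalar.*

*Then some common eigenvector of the $t_{ii}(u)$ is killed by all $t_{ij}(u)$ with $i<j$. The eigenvalues $\lambda_i$ of any such vector satisfy $\lambda_i/\lambda_{i+1}\doteq\langle Q_i\rangle$ for polynomials $Q_i$, and they multiply under tensor products. For $k\le n$ and $a\in\mathbb C^\times$, the tuple $(\omega_a,\dots,\omega_a,1,\dots,1)$ with $k$ entries $\omega_a$ occurs, up to constants, in a product of $k$ vector modules.*

The last tuple is that of the $k$th $q$-exterior power. The vector module is defined by the matrix $R(a/u)/\beta(a/u)$.

A *highest vector* is a nonzero $\xi\in L_b$ that is killed by all $\sigma_{xy}$ of positive height, and is an eigenvector of the $\sigma_{j,-j}(u)$ and of $\sigma_{00}(u)$. Let $\mu_j$ and $\mu_0$ be these eigenvalues, rescaled to have value 1 at $u=0$. The tuple $\mu$ is the *highest weight*. By (7) and (12), $\mu_0$ is symmetric and
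$$\mu_j(\infty)=-b_j^2\qquad(1\le j\le n).\tag{15}$$
Write $\mu\sim\mu'$ if the two tuples differ by a common symmetric factor.

Let $\mathcal W_N$ be the set of highest weights of simple augmented modules. By passing to a simple quotient, we see that the highest weight of any highest vector belongs to $\mathcal W_N$. Sign automorphisms change the signs of the $b_j$ independently and fix $\mu$. So each $\mu\in\mathcal W_N$ occurs with every $b$ satisfying (15).

**Proposition 5.** *Let $N\ge2$.*

1. *A simple augmented module has a highest vector, which spans its lexicographically largest weight space. The module is determined by $(b,\mu)$.*
2. *If $\mu\in\mathcal W_N$, then $\mu_j/\mu_{j+1}=\langle Q_j\rangle$ with $Q_j$ a polynomial, for $1\le j<n$.*
3. *For $k\le n$ and $a\in\mathbb C^\times$, the set $\mathcal W_N$ is stable under multiplying $\mu_1,\dots,\mu_k$ by $\omega_a$.*

*Proof.* Write the weights as $b^0q^\lambda$ with $b^0$ fixed. Let $L^{\rm top}$ be the sum of the nonzero weight spaces for which $\sum\lambda_j$ is maximal. On $L_b\subseteq L^{\rm top}$, put $t_{ik}=\sigma_{i,-k}/\{qb_i\}$.

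Apply (1) to $m\otimes[i,j,-k,-l]$ with $m\in L_b\subseteq L^{\rm top}$. On two positive letters, or two negative letters, $R$ acts as the $R$-matrix of $\mathbb C^n$. Only the exchanging term of $R_2(uv)$ contributes. For a word $[i,j,-k,-l]$, its coefficient times the two rescaling factors is
$$\kappa\,\beta(uv)\{qb_i\}\{q^{1+\delta_{ij}-\delta_{jk}}b_j\}=\beta(uv)\{qb_i\}\{q^{1+\delta_{ij}}b_j\}.$$
This is symmetric in $i,j$ and independent of $k,l$. It cancels from both sides, leaving (14). The other hypotheses of Fact B follow from (12) and the triangularity of $c(0)$ and $c(\infty)$.

For odd $N$, the operators $\sigma_{00}(u)$ commute with each other by (1). They commute with the $t_{ik}$ on $L^{\rm top}$ by Lemma 4. In that case we pass to a common eigenspace of the $\sigma_{00}(u)$.

Fact B now provides a vector $\xi$. It is homogeneous because $t_{ii}(0)=(qb_i)^{-1}$, and it is a highest vector by (10). If $L$ is simple, Lemma 3 shows that $\xi$ spans the largest weight space. Fact B also gives 2.

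Suppose $L$ and $L'$ are simple with the same $(b,\mu)$. By Lemma 3 and (10), the submodule of $L\oplus L'$ generated by $(\xi,\xi')$ has a one-dimensional weight space at $b$. It is therefore the graph of an isomorphism. This proves 1.

For 3, identify $(L\otimes V(a))^{\rm top}$ with $L^{\rm top}\otimes\mathbb C^n$ by $m\otimes v_i(b)\mapsto\{qb_i\}\,m\otimes e_i$. Apply the same cancellation to (2). It shows that this space is the tensor product of $L^{\rm top}$ with the vector module, with $T(u)$ multiplied by $\beta(au)\beta(a/u)$. This factor is symmetric, and by (9) it also multiplies $\sigma_{00}$. Now iterate and use the last part of Fact B. ∎

## 5. The smallest modules

Extend the basis of $V(z)$ to all integer indices by $e_{i+N}=ze_i$. A *$B$-module* is a space with operators $B_k$ for $k\in\mathbb Z/N$. Formula (3) defines its tensor product with $V(z)$.

The maps $R$ commute with the $B_k$ on such products. For $1\le k<N$ this is the usual intertwining property. It holds for $k=0$ as well, because $R$ has the same matrix in any $N$ consecutive basis vectors.

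The next lemma uses the familiar argument by generic irreducibility; compare [Ji, AV].

**Lemma 6.** *Let operators $A_{ij}=A_{i+N,j+N}$ be given for $i<j<i+N$. Put $B_k=A_{k,k+1}$ and $B_k^*=A_{k+1,k+N}$. Assume:*

- *$B_k$ commutes with $A_{ij}$ unless exactly one of $i,j$ is congruent to $k$ or $k+1$ modulo $N$;*
- *the pairs $(A_{kj},A_{k+1,j})$ and $(A_{jk},A_{j,k+1})$ satisfy (4) whenever they are defined.*

*Then each composition factor $M$ of this $B$-module is a normalized $Y$-module, with $c(u)$ given on $M\otimes V(u)\otimes V(u^{-1})$ by*
$$s_{ii}=1,\qquad s_{ij}=q^{-1/2}\,\frac{A_{ij}-q^{-1}uA_{j,i+N}}{1-q^{-2}u^2}\quad(i<j<i+N).$$

*Proof.* By (4), the $A_{ij}$ are polynomials in the $B_k$, so they act on $M$. For $1\le j<i\le N$ we have $s_{ij}=us_{i,j+N}$, so $c(0)$ is upper unitriangular.

The map $c(u)$ commutes with every $B_k$. Indeed, the first two groups of relations hold by hypothesis. Relations (5) follow from $[B_k,B_k^*]=0$ and $s_{k,k+1}+q^{-1}s_{k+1,k}=q^{-1/2}B_k$.

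Next, if a $B$-module $X$ is absolutely simple, then so is $X\otimes V(t^N)$ for an indeterminate $t$. To see this, use the periodic basis $t^{-i}e_i$, with matrix units $E_{ij}$. By (3), the operators $tB_k$ and $tB_k^2$ are regular at $t=0$. Their values there are nonzero multiples of $1\otimes E_{k,k+1}$ and $B_k\otimes E_{k,k+1}$. These values generate the full matrix algebra, so the $B_k$ do too.

Thus $M\otimes V(u)\otimes V(v)$ is absolutely simple. Both sides of (1) are $B$-homomorphisms
$$\big(M\otimes V(u)\otimes V(v)\big)\otimes V(v^{-1})\otimes V(u^{-1})\to M.$$
The left kernel of such a map is a $B$-submodule, by (3). So each nonzero such map induces an isomorphism $M\otimes V^{\otimes2}\to\operatorname{Hom}(V^{\otimes2},M)$. Over an algebraically closed field, some nontrivial combination of two of them is singular, hence zero.

The two sides of (1) are therefore proportional. Both send $m\otimes e_1^{\otimes4}$ to $m$, so they are equal. Finally, Lemma 2 and $s_{11}=1$ give (7). ∎

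For these modules, (11) gives on weight $b$
$$\sigma_{j,-j}(u)\doteq\frac{1-q^{-1}b_jB^*_{2j-1}u+q^{-2}b_j^2u^2}{1-q^{-2}u^2}.\tag{16}$$

For $N=2$, we may take $B_1$ and $B_1^*$ to be arbitrary scalars. So for every $\gamma$ with $\gamma_1\gamma_2\notin q^{2\mathbb Z}$, there is a one-dimensional augmented module of highest weight $\nu_\gamma$.

For $N\ge3$ we use four solutions of the hypotheses of Lemma 6.

**(0)** $A_{ij}=0$.

**(I)** $A_{ij}=(q^{1/2}+q^{-1/2})\eta_i\eta_j$. Here $\eta_1=\dots=\eta_N=1$, and $\eta_{i+N}=\theta\eta_i$ for a fixed sign $\theta$.

**(II)** $A_{ij}=(q^{-1/2}-q^{1/2})\eta_i\eta_j$, acting on the Clifford algebra. Here $\eta_1,\dots,\eta_N$ anticommute, $\eta_i^2=1$, and $\eta_{i+N}=\theta\eta_i$.

**(III)** On $(\mathbb C^2)^{\otimes N}$, let $\tau_i^\pm$ be the raising and lowering matrices at site $i$, and set $\tau^\pm_{i+N}=\tau_i^\mp$. With $\zeta=\mathrm iq^{1/2}$ and $Z_i=\zeta\tau_i^+\tau_i^-+\zeta^{-1}\tau_i^-\tau_i^+$, put
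$$A_{ij}=\mathrm i\hbar\big(\tau_i^+Z_{i+1}\cdots Z_{j-1}\tau_j^-+\tau_i^-Z_{i+1}^{-1}\cdots Z_{j-1}^{-1}\tau_j^+\big).$$

The first three are evaluation modules. The last is an XX spin chain closed with a spin flip; for other spin-chain realizations see [KP].

The hypotheses are immediate in (0), (I) and (II). In (III), $B_k$ commutes with $Z_kZ_{k+1}$, and $B_kB_k^*=B_k^*B_k=0$. This gives the first hypothesis. By the symmetry $\tau^+\leftrightarrow\tau^-$, the second reduces to (4) for the two pairs
$$(\tau_k^-,\ Z_k\tau_{k+1}^-),\qquad(\tau_k^+Z_{k+1},\ \tau_{k+1}^+).$$
These are identities on $\mathbb C^2\otimes\mathbb C^2$, which follow by multiplying out and using $\zeta^2=-q$. For example,
$$B_k\tau_k^--q^{-1}\tau_k^-B_k=\mathrm i\hbar(\tau_k^+\tau_k^--q^{-1}\tau_k^-\tau_k^+)\tau_{k+1}^-=q^{-1/2}\hbar Z_k\tau^-_{k+1}.$$

**Proposition 7.** *For $N\ge3$ and $\gamma\in\Gamma_0$, we have $\mu(\gamma,\mathbf 1)\in\mathcal W_N$. For even $N$, the same holds for at least one of $\gamma=\pm\{1,-q^2\}$.*

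*Proof.* With $b$ as in the table, choose a composition factor $M$ having a joint eigenvector of weight $(b,\dots,b)$. No weight of $\widetilde M$ has a coordinate $bq^r$ with $r>0$. So this is a highest vector, and (16) gives its highest weight.

| Solution | $b$ | $B^*_{2j-1}$ on the vector | $\gamma$ |
|---|---|---|---|
| (0) | $\mathrm i$ | $0$ | $\{q,-q\}$ |
| (I) | $q^{1/2}$ | $\theta B_{2j-1}$ | $\theta\{1,q\}$ |
| (II) | $\mathrm iq^{1/2}$ | $-\theta B_{2j-1}$ | $\theta\{1,-q\}$ |
| (III) | $\mathrm iq$ | $0$ | $\{1,-1\}$ |

For even $N$, take in (III) a vector of weight $(\mathrm iq,\dots,\mathrm iq,\mathrm i)$ that is also an eigenvector of $B^*_{N-1}$. The eigenvalue is $\pm\mathrm i\hbar$, since $(B_k^*)^2=-\hbar^2$ on $\ker B_k$.

The operator $\sigma_{nn}$ both commutes with $B_{N-1}$ and changes its eigenvalue, so it vanishes. Hence the vector is a highest vector. For $j=n$, the numerator in (16) is $(1\pm u)(1\mp q^{-2}u)$. ∎

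## 6. The cases $N=2$ and $N=3$

Here $n=1$, and we write the letters as $+,0,-$. We will remove one factor $\omega_a$ from the highest weight at a time, and then determine the weights from which no factor can be removed.

Let $\Lambda(z)=\big(V(qz)\otimes V(z/q)\big)/\ker(H-q)$. In this quotient $[xx]=0$, while for $x\ne y$ the words $[xy]$ and $[yx]$ are nonzero and proportional. Taking the residue of (1) at $u/v=q^2$ gives
$$\hat c(u):=c(u/q)c(qu)R_2(u^2)(H_3-q)=c(qu)c(u/q)R_2(u^2)(H_1-q).$$
The two expressions show that $\hat c(u)$ is a homomorphism $L\otimes\Lambda(u)\otimes\Lambda(u^{-1})\to L$.

**Lemma 8.** *For a highest vector $\xi$,*
$$\hat c(u)(\xi\otimes[+-+-])\doteq\beta(u^2)\mu_1(qu)\mu_1(q/u)\,\xi.$$
*If $N=3$, then also*
$$\hat c(u)(\xi\otimes[+\,0\,0\,-])\doteq\beta(u^2)\mu_1(qu)\mu_0(q/u)\,\xi.$$

*Proof.* The second formula follows from (9) and the symmetry of $\mu_0$, since only the word $[+-0\,0]$ contributes.

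For the first, the Yang–Baxter equation and (7) give
$$\hat c(u)R_2(q^2u^{-2})=c(q/u)c(qu)(H_2-q)R_3(u^2).$$
Apply this to $\xi\otimes[++--]$, which $\hat c(u)$ kills. Up to nonzero constants, the left side is $\beta(q^2u^{-2})\,\hat c(u)(\xi\otimes[+-+-])$ and the right side is $\mu_1(qu)\mu_1(q/u)\xi$. Now use $\beta(z)\beta(q^2/z)=1$. ∎

The next proposition is a version of the rank-one theorem of [IT], in the form we need.

**Proposition 9.** *Let $N=2$, and let $L$ be a simple augmented module with extreme weights $b$ and $bq^{-2d}$. The highest weights of $L$ and $L^\sharp$ have the form*
$$\mu=g\,\nu_\gamma\langle P\rangle,\qquad\mu^\sharp=g\,\nu_{\gamma^\sharp}\langle P\rangle.$$
*Here $g$ is symmetric, $\gamma_1\gamma_2\notin q^{2\mathbb Z}$, and $P$ is a polynomial of degree $d$ with no root in $\gamma\cup\gamma^\sharp$.*

*Proof.* We prove the two formulas by induction on $d$. Write $c=gGC$, where $C$ is primitive with $C(0)=c(0)$, $G$ is as in Lemma 1, and $g$ is symmetric. Then $\mu=gGp$ and $\mu^\sharp=gGp^\sharp$ for polynomials $p,p^\sharp$ with constant term 1.

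*Suppose $p$ and $p^\sharp$ have a common root $u_0$.* Let $I\ne0$ be the quotient of $L\otimes V(u_0)$ by the left kernel of $C(u_0)$. This kernel contains both extreme weight spaces. So the weights of $I$ lie between $bq^{-1}$ and $bq^{1-2d}$.

For a simple submodule $I'\subseteq I$, the induced map $I'\otimes V(u_0^{-1})\to L$ is nonzero, hence onto. Therefore $I'$ has exactly these extreme weights. The highest weights $\mu$ and $\mu^\sharp$ arise from those of $I'$ and $I'^\sharp$ through multiplication by $\omega_{1/u_0}$ and a common symmetric factor. Induction applies.

*Suppose $p$ and $p^\sharp$ are coprime.* The space $\Lambda$ is one-dimensional. The $R$-matrix between $\Lambda$ and $V$ commutes with $U_q(\mathfrak{sl}_2)$, so it is scalar, and tensoring with $\Lambda$ is a twist.

Thus for generic $u$, the map $\hat c(u)$ is an isomorphism from a twist of $L$ onto $L$. Comparing highest weights shows that this twist is trivial, so $\hat c(u)$ is scalar. Lemma 8, applied to $L$ and $L^\sharp$, gives
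$$p(u)p(q^2/u)\doteq p^\sharp(u)p^\sharp(q^2/u).$$
By coprimality, the roots of $p^\sharp$ are the images of the roots of $p$ under $a\mapsto q^2/a$.

Let $k=\deg p$. Since $\mu(\infty)$ is finite and nonzero, $2j+k=|\Theta|$. By (15),
$$q^{4d}=\mu(\infty)\mu^\sharp(\infty)=q^{2|\Theta|-2k}.$$
So $j=d$ and $k+2d=|\Theta|\le2$.

If $d=1$, then $k=0$ and $\mu(\infty)=-q^2$. This gives $b^2=q^2$, which is not admissible. Hence $d=0$. The formulas then hold with $P=1$, where $\gamma$ consists of the roots of $p$ and the numbers $\theta q$ for $\theta\in\{\pm1\}\setminus\Theta$. This completes the induction.

By (15), $\gamma_1\gamma_2=q^{2+2d}b^{-2}\notin q^{2\mathbb Z}$. Finally, suppose $P$ had a root in $\gamma\cup\gamma^\sharp$. Then (13) would give $\mu\sim\nu_{\gamma'}\langle P'\rangle$ with $\deg P'=d-1$. By Proposition 5, a twist of $L$ would be a subquotient of a one-dimensional module tensored with $d-1$ vector modules. The extreme weights of that product differ only by $q^{2d-2}$, a contradiction. ∎

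Now let $N=3$, and write $\nu=\mu_1/\mu_0$.

**Lemma 10.** *The top weight of a simple augmented module satisfies $b^4=q^{2\ell}$ for an integer $\ell\ge0$. If $\ell=0$, then $\nu=1$.*

*Proof.* Write $B_2=E+F$, where $E$ multiplies weights by $q$ and $F$ multiplies them by $q^{-1}$. On weight $b'$, the weight-preserving part of (6) for $k=2$ reads
$$\{qb'\}FE-\{b'/q\}EF=\hbar(b'+b'^{-1}).$$
By induction on $k$,
$$\{bq^{1-k}\}\{bq^{-k}\}\,EF^k\xi=-\{q^k\}\{b^2q^{1-k}\}\,F^{k-1}\xi.$$
Take $\ell$ maximal with $F^\ell\xi\ne0$. Then $b^4=q^{2\ell}$, and $bq^{-\ell}$ is a weight.

Suppose $\ell=0$, and let $bq^{-r}$ be the lowest weight. The statement just proved, applied to $L^\sharp$, shows that $bq^r$ is a weight of $L$. So $r=0$, and hence $L=\mathbb C\xi$ and $B_2=0$. Admissibility gives $b^2=-1$, so $B_1=0$. By (4) and (5), $s_{ij}=\delta_{ij}s_{11}$. Thus $\nu=1$. ∎

For $W=V(z)$, let $w_+,w_0,w_-$ be $[+],[0],[-]$. For $W=\Lambda(z)$, let them be $[+0],[+-],[0-]$.

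**Lemma 11.** *Let $X$ be generated by a highest vector $\xi$ of weight $b$, and let $W$ be $V(z)$ or $\Lambda(z)$.*

1. *The vector $\xi\otimes w_+$ is a highest vector, with ratio $\nu\omega_a$ for some $a$.*
2. *The space $(X\otimes W)_b$ is spanned by $\xi\otimes w_0$ and the vectors $\sigma_{0-}(u)(\xi\otimes w_+)$.*

*Proof.* For $V(z)$, part 1 was shown in Proposition 5. For $\Lambda(z)$, the action is
$$c(u)R_2(qzu)R_1(qz/u)R_3(zu/q)R_2(z/(qu)).$$
To compute $\sigma_{+-}$, represent $w_+$ by a multiple of $[0+]$. The only contribution is $[0++-]\mapsto[+-0\,+]$, with coefficient $\doteq\beta(zu/q)\beta(qz/u)\beta(qzu)$. For $\sigma_{00}$, the only contribution is $[+000]\mapsto[00+0]$, with coefficient $\beta(qz/u)\beta(qzu)$. The ratio is $\beta(zu/q)\doteq\omega_{q^3/z}$.

For 2, note that $(X\otimes W)_b=\mathbb C\,\xi\otimes w_0+X_{b/q}\otimes w_+$. By Lemma 3 and (10), the vectors $\sigma_{0-}(u)\xi$ span $X_{b/q}$.

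The component of $\sigma_{0-}(u)(\xi\otimes w_+)$ in $X_{b/q}\otimes w_+$ comes only from $[+0-]\mapsto[0-+]$ for $V$, or from $[+00-]\mapsto[0-+\,0]$ for $\Lambda$. By (9), it is a nonzero rational multiple of $\sigma_{0-}(u)\xi\otimes w_+$. ∎

**Proposition 12.** *For $N=3$, every simple augmented module has $\nu=\nu_\gamma\langle P\rangle$, with $\gamma\in\Gamma_0$ and $P$ a polynomial.*

*Proof.* We use induction on $\ell$. Let $C$ and $\hat C$ be primitive scalar multiples of $c$ and $\hat c$. Evaluating either one on $\xi\otimes w_+\otimes w_-$ and on $\xi\otimes w_0\otimes w_0$ gives two polynomials times $\xi$. Up to constants, their ratio is $\nu(u)$ for $C$. For $\hat C$ it is $1/\nu(q/u)$, by Lemma 8.

*Case 1: one of the two pairs of polynomials has a common root $u_0\neq0$.* Evaluating at $u_0$ gives a nonzero homomorphism $\phi:L\otimes W\otimes W'\to L$ that kills both vectors. Let $I\ne0$ be the quotient of $L\otimes W$ by its left kernel. Then $\phi(I'\otimes W')=L$ for every nonzero submodule $I'\subseteq I$.

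By weights, $\xi\otimes w_+$ lies in the left kernel. So $I_{qb}=0$. By Lemma 11, $I_b$ is spanned by the image $\xi'$ of $\xi\otimes w_0$.

Suppose $\xi'\ne0$. It is then a highest vector; let $X$ be the submodule it generates. The map $\phi$ kills $\xi'\otimes w_+$ by weights, and kills $\xi'\otimes w_0$ by hypothesis. By Lemma 11 it kills $(X\otimes W')_b$, contradicting surjectivity. So $I_b=0$.

A simple submodule $I'\subseteq I$ therefore has top weight exactly $b/q$. By Lemma 11, $\nu$ is the ratio of $I'$ times some $\omega_a$. The value of $\ell$ for $I'$ is smaller by 2, so induction applies.

*Case 2: neither pair has a common nonzero root.* Lemma 1 applies to $C$, and $R$ fixes $w_0\otimes w_0$. Hence the second polynomial, multiplied by $u^j/\prod_{\theta\in\Theta}(1-\theta u/q)$, is symmetric. This product has no pole at $\theta/q$, so it has none at $\theta q$. It is thus a symmetric Laurent polynomial. Consequently the poles of $\nu$ are
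$$\theta q\quad(\theta\in\Theta),\qquad\text{and }k\text{ pairs }a,\ a^{-1}.$$

The same argument applies to $\hat C$. Indeed, (1) and (7) show that $\hat c(u^{-1})$ is $\hat c(u)$ composed with the fused $R$-matrix
$$\Lambda(u^{-1})\otimes\Lambda(u)\to\Lambda(u)\otimes\Lambda(u^{-1}).$$
For $U_q(\widehat{\mathfrak{sl}}_3)$, the module $\Lambda(z)$ is the diagram twist of $V(z)$, up to a fixed rescaling of $z$. So, in a fixed weight basis, the fused matrix is a scalar multiple of $R(u^{-2})$. Moreover $w_0$ is a weight vector, being proportional to the class of $e_1\otimes e_2$. Applying the conclusion to $1/\nu(q/u)$, we find that the zeros of $\nu$ are
$$\theta\quad(\theta\in\Theta'),\qquad\text{and }k'\text{ pairs }qa,\ qa^{-1},$$
for some $\Theta'\subseteq\{\pm1\}$.

Since $\nu(\infty)=-b^2$ is finite and nonzero, we get
$$|\Theta|+2k=|\Theta'|+2k',\qquad \nu(\infty)=\pm q^{|\Theta|-2k'}.$$
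So $\ell=|\Theta|-2k'$. If $\ell=0$, then $\nu=1=\nu_{\{q,-q\}}$ by Lemma 10.

If $\ell>0$, then $k'=0$ and $|\Theta|\ge1$. As $|\Theta'|\le2$, this forces $k=0$ and $|\Theta'|=|\Theta|$. Hence $\nu=\nu_\gamma$ with
$$\gamma=\Theta'\cup q\big(\{\pm1\}\setminus\Theta\big)\in\Gamma_0.\qquad∎$$

## 7. All highest weights

**Proposition 13.** *For $N\ge3$, the map $(\gamma,\mathbf P)\mapsto\mu(\gamma,\mathbf P)$ is a bijection from the data in part 1 or 2 of the Theorem onto $\mathcal W_N/\!\sim$. For even $N$, the operation $\sharp$ corresponds to $(\gamma,\mathbf P)\mapsto(\gamma^\sharp,\mathbf P)$.*

*Proof for odd $N$.* A highest vector is also a highest vector for the last three indices. So Proposition 12 applies to $\mu_n/\mu_0$. With Proposition 5(2), this gives $\mu\sim\mu(\gamma,\mathbf P)$. All these weights occur, by Propositions 7 and 5(3).

A function $\langle P\rangle$ has as many zeros as poles in each coset of $q^{2\mathbb Z}$. So $\mu_n/\mu_0$ determines $\gamma$, and then $\mathbf P$ is determined too.

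*Proof for even $N$: necessity.* Let $L$ be simple with highest vector $\xi$. Let $L'$ be the sum of the weight spaces whose first $n-1$ coordinates agree with those of $\xi$.

Apply Lemma 3 with $p=n-1$. Every nonzero homogeneous vector of $L'$ then generates $L'$ under the $\sigma$'s of the last block together with $\sigma_{j,-j}$ and $\sigma_{-j,j}$ for $j<n$. By Lemma 4 and (10), the latter operators commute with the former on $L'$. They act on $\xi$ by scalars, hence by scalars on all of $L'$.

So $L'$ is a simple augmented module for the last block. Its lowest vector is the highest vector of $L^\sharp$, with highest weight $(\mu_1,\dots,\mu_{n-1},\mu_n^\sharp)$. Propositions 9 and 5(2) give
$$\mu_n=g\nu_\gamma\langle P_n\rangle,\qquad\mu_n^\sharp=g\nu_{\gamma^\sharp}\langle P_n\rangle,\qquad\mu_{n-1}=\mu_n\langle Q\rangle=\mu_n^\sharp\langle Q'\rangle,$$
where $P_n$ has no root in $\gamma\cup\gamma^\sharp$.

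Counting zeros and poles in cosets shows that $\{\gamma_1,\gamma_2\}\equiv\{\gamma_1^{-1},\gamma_2^{-1}\}$ modulo $q^{2\mathbb Z}$. Since $\gamma_1\gamma_2\not\equiv1$, we get $\gamma_k^2\equiv1$ and $\gamma_1\not\equiv\gamma_2$. That is, $\gamma\in\Gamma$.

By (13), $\nu_{\gamma^+}=\nu_\gamma\langle D\rangle=\nu_{\gamma^\sharp}\langle D'\rangle$ for polynomials $D$ and $D'$. These are coprime, because each of the two cosets $\gamma_kq^{2\mathbb Z}$ contains roots of at most one of them. Since $Q/D=Q'/D'$, this quotient is a polynomial $P_{n-1}$. With Proposition 5(2), we obtain $\mu\sim\mu(\gamma,\mathbf P)$ and $\mu^\sharp\sim\mu(\gamma^\sharp,\mathbf P)$.

*Uniqueness.* Suppose $\nu_\gamma\langle P_n\rangle=g\nu_{\gamma'}\langle P_n'\rangle$, where $g$ is symmetric and both sets of data are as in the Theorem. A symmetric function has even total order on each of the four cosets of $q^{2\mathbb Z}$ in $\pm q^{\mathbb Z}$. So $\gamma$ and $\gamma'$ occupy the same two cosets. Hence $\nu_{\gamma'}/\nu_\gamma=\langle F\rangle$ for a rational $F$, and $g=\langle P_n/(P_n'F)\rangle$.

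By (13), a function $\langle S\rangle$ is symmetric exactly when
$$\operatorname{ord}_aS+\operatorname{ord}_{q^2/a}S=0\quad\text{for all }a.\tag{17}$$
Suppose $\gamma_k'=q^{-2r}\gamma_k$ with $r>0$. Then $F$ vanishes at $\gamma_k$ and has no pole in that coset. By (17), $P_n$ vanishes at $\gamma_k$ or at $q^2/\gamma_k$, which is excluded. Exchanging the two sets of data rules out $r<0$.

Thus $\gamma=\gamma'$. Now (17) says exactly that the roots of $P_n$ and $P'_n$ agree up to $a\leftrightarrow q^2/a$. The ratios $\mu_j/\mu_{j+1}$ determine the other $P_j$.

*Existence.* Let $\Gamma'=\{\gamma\in\Gamma:\mu(\gamma,\mathbf 1)\in\mathcal W_N\}$. By what we have just proved, $\Gamma'$ is stable under $\sharp$. By Proposition 7, it therefore contains every $\gamma\in\Gamma$ with $r_1,r_2\in\{0,1,2\}$.

By Proposition 5(3) and (13), $\Gamma'$ is stable under $r_k\mapsto r_k-2$ when $r_k\le1$. Conjugating by $\sharp$, it is stable under $r_k\mapsto r_k+2$ when $r_k\ge1$. Hence $\Gamma'=\Gamma$. Proposition 5(3) then supplies every $\mathbf P$. ∎

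## 8. Removing the augmentation

We now prove the Theorem. Let $M$ be a simple $Y$-module, normalized by Lemma 2.

The computation (8) works for each $B_k$ separately. Since $c(u)$ commutes with $B_k$, the sum of the eigenspaces of $B_k$ with parameters in one coset $bq^{\mathbb Z}$ is a submodule. By Fact A, either all the $B_k$ have classical type on $M$, or all have nonclassical type. In the second case the parameters of $B_k$ lie in $\varepsilon_kq^{1/2+\mathbb Z}$ for a unique sign $\varepsilon_k$. This defines $\varepsilon$.

Form $\widetilde M$ with $b_j\in\mathrm iq^{\mathbb Z/2}$ in the first case, and with $b_j\in\varepsilon_{2j-1}q^{1/2+\mathbb Z}$ in the second. We will see that its lexicographically largest weight space is a line. The *highest weight of $M$* is the highest weight of this line. Twisting changes it exactly by the relation $\sim$.

By (15), a simple augmented module with data $(\gamma,\mathbf P)$ has $b_j^2\in\gamma_1\gamma_2q^{\mathbb Z}$ for all $j$. So the classical case corresponds to $\gamma_1\gamma_2\in-q^{\mathbb Z}$, and the nonclassical case to $\gamma_1\gamma_2\in q^{\mathbb Z}$.

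**Classical type.** The map $b\mapsto b+b^{-1}$ is injective on $\mathrm iq^{\mathbb Z/2}$. So the grading is the eigenspace decomposition, and $\widetilde M=M$. Simple $Y$-modules of classical type are therefore the same as simple augmented modules with weights in $(\mathrm iq^{\mathbb Z/2})^n$. In this set, (15) determines $b$. Propositions 5 and 13 give the asserted bijection.

**Nonclassical type.** Sign automorphisms permute the vectors $\varepsilon$ transitively and preserve highest weights. So it suffices to classify the modules with all $\varepsilon_k=1$.

Let $\Pi=\langle\pi_1,\dots,\pi_n\rangle\cong(\mathbb Z/2)^n$ act on $Y$, with $\pi_j$ the sign automorphism that negates block $j$. Consider $Y$-modules on which $B_1,B_3,\dots$ have parameters in $q^{1/2+\mathbb Z}$. An augmentation of such a module is the same as an extension of the action to $Y\rtimes\Pi$, where $\pi_j$ acts on weight $q^\lambda$ by $(-1)^{\lambda_j-1/2}$. Indeed, $B_{2j-1}$ determines $\lambda_j$ up to sign, and the two choices give opposite values of $\pi_j$. Under this correspondence $\widetilde M$ is the induced module.

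The group $\Pi$ fixes the signs $\varepsilon_k$ with $k$ odd. It acts transitively on the vectors $(\varepsilon_2,\varepsilon_4,\dots)$.

For odd $N$ this action is free. By Clifford theory, $M\mapsto\widetilde M$ is then a bijection from the simple modules with all $\varepsilon_k=1$ onto the simple augmented modules with weights in $(q^{1/2+\mathbb Z})^n$. Propositions 5 and 13 finish this case. The condition $r_1+r_2\le1$ is automatic here.

For even $N$, the stabilizer is generated by $\pi_1\cdots\pi_n$, which is central in $Y\rtimes\Pi$. So $\widetilde M$ is the sum of two simple augmented modules, on which this element acts by $+1$ and $-1$. Every simple augmented module with these weights arises from exactly one $M$.

The operation $\sharp$ preserves $\widetilde M$ and negates $\pi_n$, so it exchanges the two summands. Their data are therefore $(\gamma,\mathbf P)$ and $(\gamma^\sharp,\mathbf P)$. The integer $r_1+r_2$ is odd, and $\sharp$ replaces it by $4-r_1-r_2$. Hence exactly one summand has $r_1+r_2\le1$. That summand has the strictly larger top weight, since the first $n-1$ coordinates agree and
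$$b_n^2=q^{2+2\deg P_n-r_1-r_2}.$$
This gives the asserted bijection.

Finally, every module was obtained from those of §5 by tensoring with vector modules, taking subquotients, twisting, applying sign automorphisms, and applying $\sharp$. The last operation does not change the underlying $Y$-module. This proves the last assertion of the Theorem. ∎
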